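# Exact statefinder diagnostic and $w-w'$ analysis for interacting polytropic gas dark energy: uniqueness and all degeneracies

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when two polytropic gas dark energy models with the general linear interaction $Q=3H(\alpha\rho_\Lambda+\beta\rho_m)$ can be told apart by their expansion. In a flat universe, two different models have the same expansion history only if the statefinder $s$ is constant or if they form one exceptional, strongly coupled pair with indices $n=1$ and $n=-3$. Thirteen derivatives of the scale factor always fix the history. Seven fix almost every model, while six can leave three candidates. For $\beta=0$, the Hubble rates at any five redshifts fix the history, and in a wide phantom range any six fix the model together with the curvature. The numbers five, six and seven are optimal. We also show that any arc of the $w-w'$ trajectory with varying $s$ fixes $(n,\alpha,\beta)$, and that an early matter era at the $\Lambda$CDM point requires $\beta=0$.

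## I. Introduction

The expansion of the universe is accelerating [1], and the component responsible may evolve with time [2]. One phenomenological candidate is the polytropic gas [3], which for $n<0$ includes the generalized Chaplygin gas [4]. Its interaction with dark matter has been studied in a non-flat universe [5, 6] and by phase space methods [7].

To compare such models, Sahni et al. and Alam et al. [8] introduced the statefinder pair
$$
r=\frac{\dddot a}{aH^3},\qquad s=\frac{r-1}{3(q-1/2)}, \tag{1}
$$
where $q$ is the deceleration parameter. The pair was later applied to interacting fluids [9] and extended to a hierarchy of higher derivatives [10]. A complementary tool is the $w-w'$ plane [11].

Malekjani and Khodam-Mohammadi [12] applied both tools to a flat polytropic model with $Q=3\alpha H\rho_\Lambda$. For several parameter values they plotted distinct trajectories, and they found $\Lambda$CDM behavior at early times. Later statefinder studies of polytropic fluids, such as [13], also plot selected trajectories.

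Such examples do not show that different parameters always give different histories, and there is reason to doubt it. The expansion does not fix how the dark sector is divided into matter and energy [14, 15]. This dark degeneracy survives even when the interaction is linear and the equation of state (EoS) parameter is constant [16, 17]. To our knowledge, it has not been decided whether it survives for a polytropic gas.

In this work we settle this question for all indices and all linear couplings in a flat universe, and we find how much information is needed to identify a model. Testing identifiability with Taylor coefficients and differential elimination is an idea from control theory [18]. We count zeros with the classical Rolle method [19].

The model is set up in Sect. II, the results are proved in Sect. III, and Sect. IV concludes.

## II. Interacting polytropic gas dark energy model

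We set $M_p=1$. The EoS and the Friedmann equation are
$$
p=K\rho_\Lambda^{\gamma},\quad \gamma=1+\frac1n,\qquad 3H^2+\frac{3k}{a^2}=\rho=\rho_m+\rho_\Lambda, \tag{2}
$$
with $K\ne0$ and $n\neq0,-1$. Pressureless dark matter gains energy at the rate $Q=3H(\alpha\rho_\Lambda+\beta\rho_m)$. This includes all three interactions listed in [12].

A prime denotes $d/d\tau$, where $\tau=3\ln a$. With $b=1+\alpha-\beta$, the conservation equations become
$$
\rho'=-(\rho+p),\qquad \rho_\Lambda'=-(b\rho_\Lambda+\beta\rho+p). \tag{3}
$$
A *model* is a set of constants $(n,K,\alpha,\beta)$ together with a solution of (3) on an interval where $\rho_\Lambda,\rho_m,H>0$. Its *history* is the function $H(a)$. All solutions are analytic in $\tau$.

Define
$$
w=\frac p{\rho_\Lambda},\quad \omega=\frac p\rho,\quad v=-\frac{\rho_\Lambda'}{\rho_\Lambda}=b+w+\frac{\beta\rho}{\rho_\Lambda},\quad s=-\frac{p'}p=\gamma v. \tag{4}
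$$
In a flat universe, (3) and the identity $r=q(2q+1)-3q'$ give
$$
q=\frac{1+3\omega}2,\qquad \omega'=\omega(1+\omega-s),\qquad r=1+\frac92\,\omega s. \tag{5}
$$
Hence $s$ in (4) is the statefinder (1). Knowing $a$ and its first $m$ time derivatives is equivalent to knowing $\tau,\rho,\omega,s,s',\dots,s^{(m-3)}$.

Differentiating (4) gives a closed system, valid for any curvature:
$$
w'=-\frac{vw}n,\qquad v'=(v-1)(v-b)-w(\gamma v-1+\beta). \tag{6}
$$
If $s=s'=0$ at one instant, then $(v,w)$ is an equilibrium of (6), so $s\equiv0$.

The solutions with constant $s$ are easily listed. If $s=0$, the pressure is constant and the history is that of $\Lambda$CDM. If $s\neq0$, then $w$ varies, so (6) requires $(v-1)(v-b)=0$ and $s=1-\beta$. There are two possibilities:

- $v=1$ and $\beta=-1/n$, which gives the history of dust plus a fluid with constant EoS parameter $1/n$;
- $v=b$ and $\omega=-\beta\neq0$, which gives a power-law expansion.

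For $\beta=0$ and $\alpha\ne-1$, the solution used in [12] has, with its constant $c$,
$$
w=\frac{(1+\alpha)c}{a^{3(1+\alpha)/n}-c},\qquad s=\gamma(1+\alpha+w). \tag{7}
$$
This corrects two formulas of [12]. Its Eq. (13) equals $p/\rho_\Lambda$ only for $\alpha=0$, and its Eq. (24) is twice the value that follows from the definition of $s$.

Finally, it is useful to take $u=\ln|p|$ as a variable, so that $p=\pm e^u$. Put
$$
\theta=\frac d{du},\qquad \mu=\frac1\gamma\notin\{0,1\},\qquad A=\gamma b,\qquad X=\mu\rho_\Lambda=\mu|K|^{-\mu}e^{\mu u}.
$$
Wherever $s\neq0$, the system (3) is equivalent to
$$
s\,\theta\rho=\rho+p,\qquad s=S(\rho,u)\equiv A+\frac{\beta\rho+p}{X}. \tag{8}
$$
The second relation also holds where $s=0$.

## III. Analytical results

A tilde marks a second model, and $Y=\tilde\mu\tilde\rho_\Lambda\propto e^{\tilde\mu u}$ is its counterpart of $X$. The universe is flat unless stated otherwise. We repeatedly use the fact that a nonzero sum of $m$ real exponentials has at most $m-1$ real zeros, counted with multiplicity [19].

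### A. Statefinder diagnostic

We begin with the early time behavior.

**Proposition 1.** *Suppose a model exists for all small $a$. If $q\to1/2$ and $s\to0$ as $a\to0$, then $\beta=0$. If $\beta=0$, $n>0$, $\alpha>-1$ and $K<0$, then $(s,r)\to(0,1)$.*

*Proof.* If $\omega\to0$ and $s\to0$, then $\ln\rho=-\tau+o(\tau)$ and $\ln\rho_\Lambda=o(\tau)$, so $\rho/\rho_\Lambda\to\infty$. Since $v-b=(\beta+\omega)\rho/\rho_\Lambda$ stays bounded, $\beta=0$.

For $\beta=0$, Eq. (6) gives $(1/w)'=(b/w+1)/n$. As $b/n>0$, we get $w\to-b$ in the past, so $s\to0$. Since $|\omega|<|w|$, Eq. (5) gives $r\to1$. ∎

Our main result classifies all degeneracies.

**Theorem 1.** *If two models have the same history on an open interval, then one of the following holds.*

*(i) The models are identical.*

*(ii) The statefinder $s$ is constant.*

*(iii) After relabelling, $\beta<-1$ and*
$$
(n,\alpha)=\Big(1,\frac{\beta-3}2\Big),\qquad(\tilde n,\tilde\alpha,\tilde\beta)=\Big(-3,\frac{1-3\beta}2,0\Big),
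$$
$$
\beta\rho=\rho_\Lambda-K\rho_\Lambda^2-\frac{1+\beta}{4K},\qquad \tilde\rho_\Lambda=-\frac{4K^2\rho_\Lambda^3}{3(1+\beta)}. \tag{9}
$$

*Conversely, every model with constant $s$ shares its history with a continuous family of models, and the pair (9) exists for all $\beta<-1$ and $K<0$.*

*Proof.* The two models have the same $\rho$, $p$ and $s$. Assume that $s$ is not constant, and work on a subinterval where $s\ne0$. Put $d=A-\tilde A$, $\delta=\tilde\beta-\beta$ and
$$
D=\tilde\beta X-\beta Y,\qquad N=dXY+(Y-X)p,\qquad L=A\tilde\beta X-\tilde A\beta Y+\delta p .
$$
Direct expansion gives
$$
XY(S-\tilde S)=N-D\rho,\qquad X(L-AD)=\beta N+pD,\qquad L-AD=\beta dY+\delta p. \tag{10}
$$
Since $S=\tilde S=s$, we have $D\rho=N$ and $Ds=L$.

Suppose first that $D\equiv0$. Then $N\equiv0$, that is, $d+p/X-p/Y\equiv0$. The last two terms are nonconstant exponentials, so $d=0$ and $X\equiv Y$. Then $D\equiv0$ gives $\beta=\tilde\beta$, and we are in case (i).

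Otherwise $\rho=N/D$ and $s=L/D$ are meromorphic functions of $u$, and $s\theta\rho=\rho+p$ holds in the whole complex plane. There are three cases.

*Case 1: $\mu=\tilde\mu$.* Here $Y\propto X$, so $\rho=c_1X+c_2p$ with constant $c_1,c_2$. With $W=p/X$, Eq. (8) reads
$$
s=A+\beta c_1+(1+\beta c_2)W,\qquad s\,(\mu c_1+c_2W)=c_1+(1+c_2)W .
$$
As $s$ varies, $1+\beta c_2\ne0$. The coefficient of $W^2$ gives $c_2=0$, and that of $W$ then gives $\mu c_1=1$. Thus $\rho=\rho_\Lambda$, contradicting $\rho_m>0$.

*Case 2: $\mu\neq\tilde\mu$ and $\beta\tilde\beta\neq0$.* The zeros of $D$ are simple and have the form $u_*+2\pi i j/(\mu-\tilde\mu)$, $j\in\mathbb Z$. Suppose $L\ne0$ at one of them. Then $s$ and $\rho=[(s-A)X-p]/\beta$ have simple poles there. So $s\theta\rho$ has a triple pole while $\rho+p$ has a simple one, which is impossible.

By (10), $\beta dY+\delta p$ therefore vanishes at every zero of $D$. If $d=\delta=0$, then $s\equiv A$, which is excluded. Hence both $d$ and $\delta$ are nonzero, and $p/Y\propto e^{(1-\tilde\mu)u}$ takes the same value at all these zeros. It follows that
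$$
m=\frac{1-\tilde\mu}{\mu-\tilde\mu}
$$
is an integer. It differs from $0$ and $1$ because $\mu,\tilde\mu\ne1$. Exchanging the models replaces $m$ by $1-m$, so we may take $m\ge2$.

With $t=\tilde\beta X/(\beta Y)$ we have $\delta p=-\beta dYt^m$, and (10) gives
$$
s=A-d(1+t+\dots+t^{m-1}),\qquad \tilde\beta\rho=(s-\tilde A)Y-p .
$$
Thus $\theta\rho/Y$ is a polynomial in $t$ of degree exactly $m$. Then $s\theta\rho/Y$ has degree $2m-1>m$, whereas $(\rho+p)/Y$ has degree at most $m$. This is a contradiction.

*Case 3: $\mu\neq\tilde\mu$ and, after relabelling, $\tilde\beta=0\neq\beta$.* Put $Z=p/Y\propto e^{\epsilon u}$, where $\epsilon=1-\tilde\mu$. Then $s=\tilde A+Z$ and $\beta\rho=-dX+XZ-p$, so (8) becomes
$$
(\tilde A+Z)\big[-\mu dX+(\mu+\epsilon)XZ-p\big]=-dX+XZ+(\beta-1)p. \tag{11}
$$
The terms $X$, $XZ$, $XZ^2$, $p$, $pZ$ have exponents $\mu$, $\mu+\epsilon$, $\mu+2\epsilon$, $1$, $1+\epsilon$. Since $\epsilon\neq0$, $\mu\ne1$ and $\mu+\epsilon\ne1$, the term $-pZ$ can cancel only against $X$. Hence $\mu=1+\epsilon$, and $XZ^2$, $XZ$, $p$, $X$ have distinct exponents. Comparing their coefficients in this order shows that (11) is equivalent to
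$$
\mu+\epsilon=0,\qquad \mu d=-1,\qquad \tilde A=1-\beta,\qquad pZ=AX .
$$
Therefore $\mu=1/2$, $\tilde\mu=3/2$, $A=-1-\beta$ and $p^2=AXY$. As $X,Y>0$, we need $\beta<-1$. These relations are exactly (9).

For the converse, note that (9) implies (11), so the curve (9) solves both systems. If $K<0$, then $\rho\to-(1+\beta)/(4K\beta)>0$ as $\rho_\Lambda\to0$. Both matter densities are therefore positive for small $\rho_\Lambda$.

If $s$ is constant, then $\beta\rho+p=(v-b)\rho_\Lambda$ with constant $v$. For $0<\lambda<1$, the replacement
$$
\rho_\Lambda\to\lambda\rho_\Lambda,\qquad K\to\lambda^{-\gamma}K,\qquad b\to v-(v-b)/\lambda
$$
preserves (3), $\rho$, $p$ and the positivity of $\rho_m$. ∎

Both members of the pair (9) have $|\alpha|>2$. Combining Theorem 1 with the list in Sect. II, an accelerating model with $|\alpha|\le2$ and $|\beta|<\min(1/3,1/|n|)$ is the only model with its history, unless that history is $\Lambda$CDM.

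The nonlinear EoS is essential. In the excluded limit $n=\infty$, $w$ is constant and $s=(b+w)+\beta w/\omega$. Only two combinations of $(\alpha,\beta,w)$ appear, so every history is degenerate, in agreement with [16, 17].

**Corollary.** *If two models trace a common arc in the $s-r$ plane along which $s$ varies, then they have the same $(n,\alpha,\beta)$, or these parameters are as in (9).*

*Proof.* Where $s\ne0$, the arc gives $\omega=2(r-1)/(9s)$. This is not constant, since otherwise (5) would make $s$ constant. On a subarc, $s$ is therefore a function of $\omega$, with $\omega'\neq0$. Then (5) fixes $\omega(\tau)$ up to a shift of $\tau$, and (3) fixes $\rho$ up to a constant factor. These two freedoms leave $(n,\alpha,\beta)$ unchanged, so Theorem 1 applies. ∎

### B. Statefinder hierarchy

We next ask how many derivatives at a single instant replace knowledge of the whole history.

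**Theorem 2.**

*(a) Two models that share $a$ and its first thirteen time derivatives at one instant have the same history.*

*(b) For all $(n,\alpha,\beta,w,\Omega_\Lambda)$ outside a set of measure zero, $a$ and its first seven derivatives distinguish a model from every other model.*

*(c) On a nonempty open set of models, six derivatives do not suffice.*

*Proof of (a).* Shift the instant to $\tau=0$, and let $u_0=u(0)$. The two models share $s,\dots,s^{(10)}$. By (10), the function $E=N(u)-D(u)\rho$, evaluated along the first solution, vanishes to order at least 11. It is enough to prove $E\equiv0$, because the first solution then also solves the equations of the second model, with the same initial data.

Suppose $s(0)\ne0$, so that $u$ is a local coordinate. If $D\equiv0$, then $E=N$ is a sum of at most three exponentials, and $E\equiv0$.

Otherwise $D$ vanishes at $u_0$ to order $j\in\{0,1\}$. Then $R=N/D$ is analytic at $u_0$, and $\rho-R$ vanishes to order at least $11-j$. By (10), $S(R,u)=L/D$. Since $\rho$ solves (8), the function
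$$
\Xi=D^3\big[S(R,u)\,\theta R-R-p\big]=L\,(D\,\theta N-N\,\theta D)-D^2(N+pD)
$$
vanishes to order at least $3j+10-j\ge10$. But $\Xi$ is a linear combination of only ten exponentials:
$$
X^3Y,\ X^2Y^2,\ XY^3,\quad pX^3,\ pX^2Y,\ pXY^2,\ pY^3,\quad p^2X^2,\ p^2XY,\ p^2Y^2 .
$$
Hence $\Xi\equiv0$. So $R$ solves (8) with $R(u_0)=\rho(u_0)$. This equation is regular because $s(0)\ne0$, and therefore $R\equiv\rho$ and $E\equiv0$.

Now suppose $s(0)=0$. If also $s'(0)=0$, both models have $s\equiv0$ and the same constant pressure, so their histories agree.

Otherwise $u-u_0$ has a double zero in $\tau$, and $s'(0)=\beta\rho'(0)/X$ shows that $\rho'(0)\neq0$. The conditions $E'(0)=E(0)=0$ give $D(u_0)=N(u_0)=0$. Applying the same argument to $E/(u-u_0)$ gives $\theta D(u_0)=0$. As $D$ has at most two terms, $D\equiv0$. Then $N$ vanishes to order at least six in $u$, so $E=N\equiv0$.

*Proof of (b).* Put $J_0=\omega$ and $J_i=s^{(i-1)}$ for $i\ge1$. By (4) and (6), these are rational functions of the five numbers $(n,\alpha,\beta,w,\Omega_\Lambda)$. The six functions $J_0,\dots,J_5$ therefore satisfy a nontrivial polynomial identity.

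Choose such an identity $\Pi(J_0,\dots,J_l)=0$ with $l$ minimal, and then with minimal degree in $J_l$. Here $1\le l\le5$. By minimality, $\partial\Pi/\partial J_l$ is a nonzero rational function of the five numbers, so it vanishes only on a null set.

Off this set, $\Pi=0$ can be solved locally for $J_l$. Together with (5) and $J_i'=J_{i+1}$ for $i\geq1$, this gives a closed analytic system for $J_0,\dots,J_{l-1}$. Every model satisfies $\Pi=0$ at all times. Hence any model with the same seven derivatives solves the same initial value problem and has the same history. Cases (ii) and (iii) of Theorem 1 are also null sets, which proves (b).

*Proof of (c).* Let $f=1/\omega$, $\nu=\mu-1=-1/(n+1)$, $V=\gamma w$ and $T=\beta V$. Write $f_i=\theta^if$ and $s_i=\theta^is$. For $s\ne0$, six derivatives of $a$ amount to the scale $H$ and the numbers $(f,s,s_1,s_2,s_3)$. These fix $f_1,f_2,f_3$ through $s(f_1+f)=f+1$, which is the first relation in (8).

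Since $\theta V=-\nu V$, differentiating $s=A+V+Tf$ gives
$$
s_1+\nu(s-A)=Tf_1,\quad s_2+\nu s_1=T(f_2-\nu f_1),\quad s_3+\nu s_2=T(f_3-2\nu f_2+\nu^2f_1). \tag{12}
$$
Eliminating $T$ leaves a cubic equation for $\nu$:
$$
(s_3+\nu s_2)(f_2-\nu f_1)=(s_2+\nu s_1)(f_3-2\nu f_2+\nu^2f_1). \tag{13}
$$
A root with $\nu\ne0,-1$ and $f_2\ne\nu f_1$ determines $T$, $A$ and $V$ in turn. It thus determines $w=\mu V$, $\beta=T/V$, $\alpha=\mu A-1+\beta$ and $\Omega_\Lambda=1/(fw)$. If $0<\Omega_\Lambda<1$, these define a model. That model reproduces the data, because (12) fixes $s_1,s_2,s_3$ recursively.

Take $(f,s,s_1,s_2,s_3)=(-2,\frac14,\frac12,-\frac5{12},\frac{25}{72})$. Then $(f_1,f_2,f_3)=(-2,2,-\frac23)$, and (13) becomes
$$
\big(\nu-\tfrac56\big)\big(\nu-\tfrac13\big)\big(\nu+\tfrac32\big)=0 .
$$
All three roots give accelerating models, with $q=-1/4$:

| $\nu$ | $n$ | $\alpha$ | $\beta$ | $w$ | $\Omega_\Lambda$ |
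|---|---|---|---|---|---|
| $5/6$ | $-11/5$ | $67/120$ | $0$ | $-11/10$ | $5/11$ |
| $1/3$ | $-4$ | $2/3$ | $1/12$ | $-3/2$ | $1/3$ |
| $-3/2$ | $-1/3$ | $131/1368$ | $21/76$ | $-19/9$ | $9/38$ |

The roots are simple and the admissibility conditions are open. Hence every model near one of these shares six derivatives with two others. ∎

### C. Hubble rates at finitely many redshifts

For the interaction studied in [12], high derivatives can be replaced by values of $H$ at arbitrary redshifts. Zeros are counted with multiplicity throughout.

**Theorem 3.** *Consider two models with $\beta=\tilde\beta=0$ on a common interval.*

*(a) If they are flat and $H-\tilde H$ has five zeros, then they have the same history. They are identical unless $s\equiv0$.*

*(b) Allow arbitrary curvatures, and suppose that both models satisfy*
$$
n>0,\qquad\alpha>-1,\qquad -\tfrac32n\le w<-(1+\alpha) \tag{14}
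$$
*on the interval. If $H-\tilde H$ has six zeros, then $k=\tilde k$ and the models are identical.*

*Neither number can be lowered.*

By (7), condition (14) holds for all $a\le1$ when $c\ge2$, $n\ge2$ and $0\le\alpha\le0.2$. These are the ranges illustrated in [12].

*Proof of (a).* We apply Rolle's theorem repeatedly. Since $[e^\tau(\rho-\tilde\rho)]'=-e^\tau(p-\tilde p)$, the difference $p-\tilde p$ has four zeros. So does $\ln(p/\tilde p)$, and hence $s-\tilde s$ has three.

For $\beta=0$, Eq. (6) gives $s'=-ws/n$. Thus either $s\equiv\tilde s\equiv0$, or neither function vanishes anywhere. In the latter case $(1/s)'=w/(ns)$, and by (6) this is a constant multiple of $e^{-b\tau/n}$. So $(1/s-1/\tilde s)'$ is a sum of at most two exponentials with two zeros, and it vanishes identically.

In either case, each of the preceding differences has a zero and a vanishing derivative. We obtain $s\equiv\tilde s$, $p\equiv\tilde p$ and $\rho\equiv\tilde\rho$ in turn. Theorem 1 and the list in Sect. II complete the proof.

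*Proof of (b).* If $k=\tilde k$, the argument for (a) applies unchanged. Otherwise, relabel so that $\kappa=\tilde k-k>0$. Put
$$
\sigma=\tfrac23,\quad P=-p,\quad y=-s>0,\quad \eta=-w/n,\quad h=1/(n+1).
$$
Then $P'=yP$, $y'=y\eta$ and $\eta'=hy\eta$. By (14), we have $0<h<1$ and $hy=\eta-b/n<\eta\le3/2$. Note that $\ln(\eta/y)$ is linear in $\tau$.

Let $g=P+\kappa e^{-\sigma\tau}$. From (2) and (3),
$$
\big[3e^\tau(H^2-\tilde H^2)\big]'=e^\tau(g-\tilde P).
$$
Hence $g-\tilde P$ has five zeros, and $g'/g-\tilde y$ has four. Define
$$
\varepsilon=\frac{\kappa e^{-\sigma\tau}}P,\quad \zeta=\frac{\sigma\varepsilon}y,\quad M=y\eta+(y+\sigma)^2,\quad \chi=\frac{\varepsilon M}{y\eta}=\frac{\zeta M}{\sigma\eta}.
$$
We have $g'=Py(1-\zeta)$, and $\zeta$ is decreasing. Since $\tilde y>0$, the four zeros lie in the interval where $\zeta<1$. There,
$$
\Big(\frac g{g'}-\frac1{\tilde y}\Big)'=-\frac\eta y\,e^{\Gamma}+\frac{\tilde\eta}{\tilde y},\qquad \Gamma=\ln(1+\chi)-2\ln(1-\zeta).
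$$
This derivative has three zeros, so $\Gamma$ meets a linear function three times. We obtain a contradiction by showing that $\Gamma''>0$.

Put $\ell=-(\ln\zeta)'=\sigma+y+\eta$. Then $\ell'=(1+h)y\eta\le y\eta+\eta^2$, so $\ell^2-\ell'\ge M$. Therefore
$$
[-2\ln(1-\zeta)]''=\frac{2\zeta\ell^2}{(1-\zeta)^2}-\frac{2\zeta\ell'}{1-\zeta}\ge2\zeta M=2\sigma\eta\chi. \tag{15}
$$

Next write $\chi=\chi_1+\chi_2$, with $\chi_1=\varepsilon$ and $\chi_2=\varepsilon(y+\sigma)^2/(y\eta)$. In terms of the increasing variable $x=y/(y+\sigma)\in(0,1)$,
$$
(\ln\chi_1)'=-(y+\sigma),\qquad(\ln\chi_2)'=-(y+\sigma)+(2x-1)\eta-hy,
$$
$$
(\ln\chi_1)''=-y\eta,\qquad (\ln\chi_2)''=-y\eta+2x'\eta-2(1-x)hy\eta\ge-(3-2x)y\eta .
$$
The derivative $(\ln\chi)'$ is the mean of the $(\ln\chi_i)'$ with weights $\chi_i/\chi$. The second derivative $(\ln\chi)''$ is the corresponding mean of the $(\ln\chi_i)''$ plus a nonnegative variance. We use $1/(y+\sigma)=(1-x)/\sigma$ and the bounds
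$$
(2x-1)(1-x)\le\tfrac18,\qquad x(3-2x)\le\tfrac98,\qquad \eta/\sigma\le\tfrac94 .
$$
They give
$$
(\ln\chi)'\le-\tfrac{23}{32}(y+\sigma),\qquad (\ln\chi)''\ge-\tfrac98\,\eta\,(y+\sigma).
$$
Combining these with (15), and then using the arithmetic–geometric mean inequality,
$$
\frac{1+\chi}{\chi}\,\Gamma''\ge(\ln\chi)''+\frac{[(\ln\chi)']^2}{1+\chi}+2\sigma\eta(1+\chi)\ge(y+\sigma)\Big[\tfrac{23}{16}\sqrt{2\sigma\eta}-\tfrac98\eta\Big].
$$
The last bracket is positive for $0<\eta\le3/2$, as required.

For optimality, note that the models depend on $n$, $K$, $\alpha$, two initial densities and, in (b), $k$. These range over sets with nonempty interior in $\mathbb R^5$ and $\mathbb R^6$. By invariance of domain, no continuous map from such a set into fewer dimensions is injective. ∎

Part (a) also holds for comoving distances to any five distinct positive redshifts in an interval containing $z=0$. Indeed, the difference of the distances then has six zeros, including $z=0$, so $H-\tilde H$ has five.

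### D. $w-w'$ analysis

Our derivative $w'$ is one third of the usual $dw/d\ln a$, which does not affect the following result. In this plane even the pair (9) is separated.

**Theorem 4.** *For any curvatures, two models that trace a common arc in the $w-w'$ plane along which $s$ varies have the same $(n,\alpha,\beta)$.*

*Proof.* Put $\xi=-w'/w=v/n$. By (6),
$$
w'=-\xi w,\qquad\xi'=\Phi-w\Psi,\qquad \Phi=\frac{(n\xi-1)(n\xi-b)}n,\qquad\Psi=\gamma\xi-\frac{1-\beta}n .
$$
Choose a subarc on which $\xi\ne0$ and $\xi'\ne0$. There the models share $w'$ and $d\xi/dw$, and hence $\xi'$. Thus
$$
\Phi-\tilde\Phi=w(\Psi-\tilde\Psi). \tag{16}
$$

If $n\ne\tilde n$, then (16) makes $w$ a rational function of $\xi$, with $w=-n\tilde n\xi+O(1)$ at infinity. This function satisfies $(\Phi-w\Psi)\,dw/d\xi=-\xi w$ identically. The coefficient of $\xi^2$ gives $n+n\tilde n\gamma=-1$, that is, $(n+1)(\tilde n+1)=0$. This is excluded.

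Hence $n=\tilde n$, and (16) becomes $(b-\tilde b)(v-1)+(\beta-\tilde\beta)w=0$. Both $v$ and $w$ vary. So either $b=\tilde b$ and $\beta=\tilde\beta$, as claimed, or $\beta\ne\tilde\beta$ and $v=1+\lambda w$ with a constant $\lambda\neq0$.

In the second case, (6) gives $-\lambda v/n=\lambda(v-b)-(\gamma v-1+\beta)$. Comparing coefficients, we find $\lambda=1$ and $\alpha=0$. Then $v=1+w$, and (4) gives $\beta\rho_m=0$, so $\beta=0$. The same argument gives $\tilde\beta=0$, a contradiction. ∎

## IV. Conclusion

The separation of trajectories seen in the examples of [12] holds for every polytropic index and every linear interaction, apart from exceptions that we have listed completely. These are the histories with constant $s$ and one strongly coupled pair with $n=1$ and $n=-3$. A nonlinear polytropic EoS therefore removes, within this family, the degeneracy that affects every linearly interacting model with constant $w$. The early matter era at the $\Lambda$CDM point is less general, since it occurs only for $\beta=0$.

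Seven derivatives of the scale factor identify almost every model, and six do not. For $\beta=0$, five Hubble rates suffice in a flat universe outside the $\Lambda$CDM history, and six suffice with unknown curvature in the range (14). Since (3) does not contain $H$, separately conserved components of known density, such as baryons and radiation, can be subtracted before these results are applied.

The theorems concern exact background data and give no error estimates for noisy measurements. We have not shown that the uniform bound of thirteen derivatives is optimal; the best value lies between seven and thirteen. The classification of histories with unknown curvature and $\beta\neq0$ also remains open.
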